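\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{A see-saw mechanism relating the quark mass hierarchy to the CKM phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that the light fermions obtain their masses by see-saw mixing with the third generation, through Hermitian mass matrices whose light diagonal entries vanish. We derive the necessary and sufficient condition for such quark matrices to exist, for any number of generations. The condition consists of inequalities only, and the running quark masses violate it: they require $\arccos|V_{tb}|\geq0.072$, while the measured value is $0.042$. We then construct a see-saw mechanism which is both viable and predictive, by embedding the flavor-dependent $U(1)_F$ group in a gauged $SU(2)_F$ and breaking CP spontaneously. The quark mass matrices have real determinants and nine parameters instead of twelve. They predict $\delta=(61\pm3)^\circ$ for the CKM phase from the quark masses and mixing angles, through a sum rule that is stable under Standard Model running. An explicit point reproduces all ten quark observables within $1\sigma$. An anomaly-free renormalizable model is given in which these matrices follow from the symmetries at the tree level.
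\end{abstract}

\maketitle

The Standard Model (SM) accounts for the gauge interactions of quarks with three coupling constants, but it needs ten further inputs for their masses and mixings. The masses are strongly hierarchical. At the common scale $M_Z$ one has~\cite{Antusch:2025}
\begin{eqnarray}
&&\frac{m_t}{m_c}\approx272,\quad\frac{m_c}{m_u}\approx506,\quad\frac{m_b}{m_s}\approx53,\quad\frac{m_s}{m_d}\approx20,
\end{eqnarray}
and the SM does not connect these ratios with the Cabibbo-Kobayashi-Maskawa (CKM) matrix $V$~\cite{CKM}. Many attempts have been made to find a connection. Texture zeros were used in Refs.~\cite{Fritzsch,Branco:1989,Mahajan,Ludl}, and family symmetries in Refs.~\cite{FN,BDH,Roberts,Linster,BB1,BB2}. Special values of the CP phase were studied in Refs.~\cite{Antusch:2013,Harrison,ArkaniHamed}.

Yang, Zhang and Feng~\cite{Yang1} proposed to connect masses and mixings by a see-saw with the third generation. They took
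\begin{eqnarray}
&&M_f=M_f^\dagger,\qquad (M_f)_{11}=(M_f)_{22}=0,\qquad f=u,\;d,\label{herm}
\end{eqnarray}
found by a scan that these matrices fit $|V_{ij}|$, and obtained the zeros in a flavor-dependent $U(1)_F$ model (FDM). The later studies of the FDM~\cite{Yang2,Peng} use the same ansatz. After rephasing it has twelve real parameters. In this letter we first determine exactly which masses and mixings Eq.~(\ref{herm}) allows, and find that the measured ones are not among them. We then keep the see-saw zeros and replace Hermiticity by conditions that symmetries can enforce. This removes three parameters, restores the agreement with the data and gives a prediction for the CKM phase.

Our inputs are the $\overline{\rm MS}$ Yukawa couplings and CKM parameters at $M_Z$ of Ref.~\cite{Antusch:2025},
\begin{eqnarray}
&&y_u=7.04(15)\times10^{-6},\quad y_c=3.56(6)\times10^{-3},\quad y_t=0.967(4),\nonumber\\
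&&y_d=1.54(2)\times10^{-5},\quad y_s=3.06(4)\times10^{-4},\quad y_b=1.630(9)\times10^{-2},\nonumber\\
&&|V_{us}|=0.2251(8),\quad|V_{cb}|=0.04193(41),\quad|V_{ub}|=0.00370(8),\quad\delta=65.3(1.3)^\circ.\label{data}
\end{eqnarray}
All numbers below are evaluations of the closed formulas given in the text, and no scan is used. Under top-dominated SM running to a higher scale~\cite{RG}, the quantities $m_u/m_c$, $m_d/m_s$, $|V_{us}|$ and $\delta$ stay fixed, while
\begin{eqnarray}
&&\frac{m_s}{m_b},\;|V_{cb}|,\;|V_{ub}|\propto\rho,\qquad\frac{m_c}{m_t}\propto\frac1\rho,\label{rg}
\end{eqnarray}
with $1\leq\rho\lesssim1.2$ up to the unification scale.

We begin with the Hermitian ansatz for $n$ generations. Let $D_u,\;D_d$ be the diagonal matrices of quark masses, with some choice of signs. The question is whether $D_u$ and $VD_dV^\dagger$ have a common orthonormal basis in which their first $n-1$ diagonal entries vanish. \emph{Such a basis exists if and only if}
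\begin{eqnarray}
&&{\rm tr}\,(aD_u+bVD_dV^\dagger)\leq\lambda_{\max}(aD_u+bVD_dV^\dagger)\quad\mbox{for all real }a,\;b,\label{crit}
\end{eqnarray}
where $\lambda_{\max}$ is the largest eigenvalue.

To prove this, put $T=D_u+iVD_dV^\dagger$, so that we ask for $n-1$ vanishing diagonal entries of $T$. The numerical range ${\cal W}(T)=\{e^\dagger Te:e^\dagger e=1\}$ is compact, and it is convex by the Toeplitz-Hausdorff theorem~\cite{HJ}. The maximum of $a\,{\rm Re}\,w+b\,{\rm Im}\,w$ over $w\in{\cal W}(T)$ is the right side of Eq.~(\ref{crit}). Hence Eq.~(\ref{crit}) is equivalent to ${\rm tr}\,T\in{\cal W}(T)$. If the basis exists, then ${\rm tr}\,T=T_{nn}\in{\cal W}(T)$. Conversely, choose a unit vector $e_n$ with $e_n^\dagger Te_n={\rm tr}\,T$. The block of $T$ orthogonal to $e_n$ is then traceless, and we use the standard argument that a traceless matrix has a basis with zero diagonal~\cite{Fillmore}. By convexity, the numerical range of the block contains the mean of its diagonal entries, which is zero. This gives a basis vector with zero diagonal entry. The remaining block is again traceless, and induction completes the proof.

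Eq.~(\ref{crit}) is the whole content of the ansatz. Where it holds strictly for $(a,b)\neq0$, it also holds for all nearby masses and mixings. The ansatz can therefore bound the observables, but it imposes no equation on them.

For $n=3$ one bound is decisive. Choose the overall sign of $M_f$ so that its eigenvalues are $\lambda_1=\pm m_1$, $\lambda_2=\pm m_2$ and $m_3$. Let $p_k$ be the squared overlap of $e_3$ with the $k$-th eigenvector. The condition $e_3^\dagger M_fe_3={\rm tr}\,M_f$ reads
\begin{eqnarray}
&&p_1(m_3-\lambda_1)+p_2(m_3-\lambda_2)=-\lambda_1-\lambda_2.
\end{eqnarray}
The left side is nonnegative, so $\lambda_2=-m_2$. It lies between $(p_1+p_2)(m_3-\lambda_1)$ and $(p_1+p_2)(m_3+m_2)$. Writing $\sin^2\vartheta_f=p_1+p_2$, we obtain
\begin{eqnarray}
&&\frac{m_2-m_1}{m_3+m_2}\leq\sin^2\vartheta_f\leq\frac{m_2+m_1}{m_3+m_1}.
\end{eqnarray}
Here $\vartheta_u$ and $\vartheta_d$ are the angles from $e_3$ to the top and bottom eigenvectors. The angle $\arccos|e^\dagger e'|$ between unit vectors obeys the triangle inequality, hence
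\begin{eqnarray}
&&\arccos|V_{tb}|\geq\arcsin\sqrt{\frac{m_s-m_d}{m_b+m_s}}-\arcsin\sqrt{\frac{m_c+m_u}{m_t+m_u}}.\label{bound}
\end{eqnarray}
Thus the known $V_{cb}$ problem of the Fritzsch matrices~\cite{Fritzsch,BB1} persists for arbitrary $(1,3)$ entries and phases. With Eq.~(\ref{data}), the left side is $0.0421(4)$ and the right side is $0.1327-0.0608=0.072(1)$. Running makes the conflict worse, because $0.1327\sqrt\rho-0.0608/\sqrt\rho-0.0421\rho$ increases with $\rho$ in the range of Eq.~(\ref{rg}).

The scan of Ref.~\cite{Yang1} succeeds because it combines pole masses for $c,\;b,\;t$ with $\overline{\rm MS}$ masses at $2\;{\rm GeV}$ for $u,\;d,\;s$. These inputs lower the right side of Eq.~(\ref{bound}) to $0.037$, but the entries of one mass matrix must be defined at one scale. One may drop Hermiticity, which $U(1)_F$ does not require. The FDM then contains the nearest-neighbor form, which can describe arbitrary masses and mixings~\cite{Branco:1989}, so no relation is left.

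A viable and predictive see-saw therefore needs a different constraint. We propose
\begin{eqnarray}
&&M_f=\left(\begin{array}{ccc}0&A_f&0\\-A_f&0&B_fe^{i\varphi_f}\\0&B'_fe^{i\varphi_f}&C_f\end{array}\right),\qquad A_f,\;B_f,\;B_f',\;C_f\;\mbox{real},\label{tex}
\end{eqnarray}
where rows refer to left-handed quarks. The antisymmetric entries will come from an $SU(2)_F$ acting on the first two generations. The two mixings with the third generation share one phase because they will come from one vacuum expectation value (VEV) with real couplings. Only $\varphi=\varphi_u-\varphi_d$ affects the masses and $V$, so there are nine parameters. The determinants $\det M_f=A_f^2C_f$ are real.

The pattern of zeros and the antisymmetry are familiar from $U(2)$ models~\cite{BDH}, and a large right-handed down mixing is known to correct their value of $|V_{ub}/V_{cb}|$~\cite{Roberts,Linster}. The closest earlier work is that of Belfatto and Berezhiani~\cite{BB1,BB2}. They reach nine parameters by imposing $|B_u|=|B_u'|$ and keeping two free phases $\tilde\beta,\;\tilde\delta$. They also remark that their fit has $\tilde\delta+\tilde\beta\approx-\pi$, which might come from spontaneous CP violation. Eq.~(\ref{tex}) leaves $B_u/B_u'$ free and imposes a different relation, $\tilde\delta+2\tilde\beta=0$ modulo $\pi$. To our knowledge this relation, its origin in a symmetry and the resulting sum rule are new. Textures with nine or eight parameters and real determinants were recently found in Ref.~\cite{ArkaniHamed} by assigning special values to a phase and to a ratio of entries. Our parameter count is thus not the smallest known, but no parameter in Eq.~(\ref{tex}) is assigned a special value.

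Eq.~(\ref{tex}) can be diagonalized exactly. We have $M_f=P_f\bar M_fP_f$, where $\bar M_f$ is the real matrix with $\varphi_f=0$ and $P_f={\rm diag}(e^{-i\varphi_f},e^{i\varphi_f},1)$. Sign changes of the quark fields make $A,\;B,\;B',\;C$ positive. Up to a shift of $\varphi$ by $\pi$, they leave one sign $\sigma=\pm1$ in
\begin{eqnarray}
&&V=O_u^T\,{\rm diag}(\sigma e^{i\varphi},e^{-i\varphi},1)\,O_d,\label{V}
\end{eqnarray}
where $O_f$ diagonalizes
\begin{eqnarray}
&&\bar M\bar M^T=\left(\begin{array}{ccc}A^2&0&AB'\\0&X&BC\\AB'&BC&B'^2+C^2\end{array}\right),\qquad X=A^2+B^2,\quad X'=A^2+B'^2,
\end{eqnarray}
and the index $f$ is suppressed. The three invariants of this matrix give
\begin{eqnarray}
&&A^2C=m_1m_2m_3,\qquad X+X'=m_1^2+m_2^2+m_3^2-C^2,\nonumber\\
&&XX'=m_1^2m_2^2+m_1^2m_3^2+m_2^2m_3^2-2A^2C^2,\label{inv}
\end{eqnarray}
and its first two rows show that the $k$-th column of $O$ is proportional to
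\begin{eqnarray}
&&\Big(\frac{AB'}{m_k^2-A^2},\;\frac{BC}{m_k^2-X},\;1\Big)^T.\label{vec}
\end{eqnarray}
For given masses, the four CKM parameters are thus explicit functions of the three numbers $C_u/m_t$, $C_d/m_b$ and $\varphi$.

To see that the data can be reproduced, we take $y_d=1.55\times10^{-5}$, the central values of the other five Yukawa couplings, and
\begin{eqnarray}
&&C_u/m_t=0.99627,\quad C_d/m_b=0.916,\quad\varphi=37.7^\circ,\quad\sigma=-1,\label{point}
\end{eqnarray}
with the roots $B_u>B_u'$ and $B_d<B_d'$. Eqs.~(\ref{inv}) and (\ref{vec}) give
\begin{eqnarray}
&&(A_u,B_u,B'_u)/m_t=(1.640\times10^{-4},\;0.06612,\;0.05557),\nonumber\\
&&(A_d,B_d,B'_d)/m_b=(4.415\times10^{-3},\;0.04465,\;0.3991),\nonumber\\
&&O_u=\left(\begin{array}{rrr}0.99901&-0.04444&0.000009\\0.04434&0.99683&0.06601\\-0.002943&-0.06595&0.99782\end{array}\right),\nonumber\\
&&O_d=\left(\begin{array}{rrr}0.97772&-0.20989&0.001760\\0.20964&0.97692&0.04095\\-0.01031&-0.03966&0.99916\end{array}\right).
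\end{eqnarray}
We insert these matrices in Eq.~(\ref{V}) and use $\delta=\arg(V_{us}V_{cb}V_{ub}^*V_{cs}^*)$, which is accurate to $10^{-4}$ radians. The result is
\begin{eqnarray}
&&|V_{us}|=0.2247,\quad|V_{cb}|=0.0418,\quad|V_{ub}|=0.00363,\quad\delta=64.6^\circ.\label{fit}
\end{eqnarray}
All ten observables lie within $1\sigma$ of Eq.~(\ref{data}), and the squared deviations add up to $1.8$.

We now derive the relation among the observables. A right-handed rotation with $c=C/(B'^2+C^2)^{1/2}$ and $s=(1-c^2)^{1/2}$ brings $\bar M$ to the form
\begin{eqnarray}
&&\left(\begin{array}{ccc}0&cA&sA\\-A&-sB&cB\\0&0&(B'^2+C^2)^{1/2}\end{array}\right).
\end{eqnarray}
We work to first order in the small left-handed angles $t_1=sA/m_3$ and $t_2=cB/m_3$, without expanding in $s$ or in $m_1/m_2$. The third column of $O$ is then $(t_1,t_2,1)^T$, and $m_{1,2}$ are the singular values of the upper left block. This gives $cA^2=m_1m_2$ and $s^2B^2=m_1^2+m_2^2-(1+c^2)A^2$. The squared length of the first row of the block fixes the left-handed angle $\theta_{12}$ through $c^2A^2=m_1^2\cos^2\theta_{12}+m_2^2\sin^2\theta_{12}$.

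From now on $c,\;s,\;t_{1,2}$ refer to the down sector, and $s_f,\;c_f$ denote the sine and cosine of $\theta_{12}$ in sector $f$. With $x=m_d/m_s$ we find
\begin{eqnarray}
&&s_d^2=\frac{x(c-x)}{1-x^2},\qquad t_1=\frac{m_s}{m_b}\,s\sqrt{\frac xc},\qquad t_2=\frac{m_s}{m_b}\,\frac cs\sqrt{(1-xc)\Big(1-\frac xc\Big)}.\label{down}
\end{eqnarray}
In the up sector the right-handed angle is small as well. There $s_u^2=m_u/(m_u+m_c)$, the analog of $t_1$ is about $10^{-5}$ and is neglected, and we call the analog of $t_2$ simply $t_u$. For $\sigma=-1$, Eq.~(\ref{V}) becomes
\begin{eqnarray}
&&V_{us}=c_us_de^{i\varphi}+s_uc_de^{-i\varphi},\qquad V_{cs}=c_uc_de^{-i\varphi}-s_us_de^{i\varphi},\nonumber\\
&&V_{ub}=-c_ut_1e^{i\varphi}+s_uW,\qquad\quad V_{cb}=s_ut_1e^{i\varphi}+c_uW,\label{LO}
\end{eqnarray}
with $W=t_2e^{-i\varphi}-t_u\equiv-|W|e^{i\zeta}$. Taking the moduli and the imaginary part of $W$ eliminates $t_u$:
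\begin{eqnarray}
&&\cos2\varphi=\frac{|V_{us}|^2-c_u^2s_d^2-s_u^2c_d^2}{2s_uc_us_dc_d},\qquad|W|^2=|V_{ub}|^2+|V_{cb}|^2-t_1^2,\nonumber\\
&&\sin\zeta=\frac{t_2\sin\varphi}{|W|},\qquad|V_{ub}|=\big|c_ut_1+s_u|W|e^{i(\zeta-\varphi)}\big|.\label{sum}
\end{eqnarray}
By Eq.~(\ref{down}), the first three equations express $\varphi$, $|W|$ and $\zeta$ through $c$, and the last one fixes $c$. Eq.~(\ref{LO}) then gives $\delta$ with no continuous freedom left. We use the branch that contains Eq.~(\ref{point}), namely $\sigma=-1$ and $0<\varphi,\;\zeta<\pi/2$. This choice is a discrete input.

The sum rule does not depend on the scale at which Eq.~(\ref{tex}) holds. Under Eq.~(\ref{rg}), the quantities $t_1$, $t_2$, $|W|$, $|V_{ub}|$ and $|V_{cb}|$ all scale as $\rho$, so $c$, $\varphi$, $\zeta$ and $\delta$ are unchanged. By contrast, $B_u'/B_u\approx m_c/(m_tt_u^2)$ scales as $\rho^{-3}$, so the condition $B_u=B_u'$ of Ref.~\cite{BB1} depends on the scale where it is imposed.

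We take $m_d/m_s=0.0503$, $m_u/m_c=0.00198$, $m_s/m_b=0.01877$ and the central CKM moduli. The solution of Eq.~(\ref{sum}) is
\begin{eqnarray}
&&c=0.9096,\quad s_d=0.2082,\quad t_1=0.001834,\quad t_2=0.03902,\nonumber\\
&&|W|=0.04205,\quad\varphi=36.09^\circ,\quad\zeta=33.13^\circ.
\end{eqnarray}
The phases of $V_{us}$, $V_{cb}$, $V_{ub}$ and $V_{cs}$ are $25.5^\circ$, $213.1^\circ$, $214.6^\circ$ and $-36.6^\circ$, which gives $\delta=60.6^\circ$. Differentiating Eqs.~(\ref{down})--(\ref{sum}) at this point, we obtain in radians\footnote{The intermediate steps are $dc=0.087\,d\ln x+0.089\,d\ln(m_u/m_c)+0.178\,d\ln(m_s/m_b)+0.176\,d\ln|V_{cb}|-0.354\,d\ln|V_{ub}|$ and $2\,d\varphi=3.10\,dc+2.52\,d\ln x+0.26\,d\ln(m_u/m_c)-5.89\,d\ln|V_{us}|$.}
\begin{eqnarray}
&&d\delta=2.7\,d\ln\frac{m_d}{m_s}+0.60\,d\ln\frac{m_u}{m_c}+1.2\,d\ln\frac{m_s}{m_b}\nonumber\\
&&\qquad\;-\,5.2\,d\ln|V_{us}|+0.57\,d\ln|V_{cb}|-1.8\,d\ln|V_{ub}|.\label{lin}
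\end{eqnarray}
The relative errors of these six inputs are $1.1\%$, $2.7\%$, $1.4\%$, $0.36\%$, $1.0\%$ and $2.2\%$. The first is taken from $\arctan\sqrt{y_d/y_s}=0.2205(12)$~\cite{Antusch:2025}. Treating them as uncorrelated, we find
\begin{eqnarray}
&&\delta=(60.6\pm3.3)^\circ.\label{pred}
\end{eqnarray}
For the masses and moduli of Eq.~(\ref{fit}), Eq.~(\ref{lin}) gives $64.2^\circ$ instead of the exact $64.6^\circ$, which indicates a truncation error of about half a degree. The prediction is $1.3\sigma$ from the global-fit value in Eq.~(\ref{data}) and $0.5\sigma$ from the LHCb result $\gamma=(62.8\pm2.6)^\circ$~\cite{LHCb}, where $\gamma\simeq\delta$.

It remains to realize Eq.~(\ref{tex}) in a renormalizable model. We write all fermions as left-handed Weyl fields. In the FDM the pairs $(q_1,q_2)$, $(u^c_1,u^c_2)$ and $(d^c_1,d^c_2)$ all carry the $U(1)_F$ charges $(z,-z)$, so they can be promoted to doublets $q,\;u^c,\;d^c$ of a gauged $SU(2)_F$. We add vector-like quarks $Q,\;\bar Q$, where $Q$ has the SM charges of $q$. The scalars are the weak doublets $H_u,\;\Phi_u$ with hypercharge $\frac12$, the weak doublets $H_d,\;\Phi_d$ with hypercharge $-\frac12$, and three SM singlets: $\eta$, a complex $S$ and a real $\chi$. Their charges under $SU(2)_F\otimes Z_4$ read
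\begin{eqnarray}
&&q,\;u^c,\;d^c,\;\bar Q\sim(2,1),\qquad Q,\;\Phi_u,\;\Phi_d,\;\eta\sim(2,-1),\nonumber\\
&&q_3,\;u^c_3,\;d^c_3,\;H_u,\;H_d,\;S\sim(1,0),\qquad\chi\sim(1,2).\label{charges}
\end{eqnarray}
We impose CP, so all couplings are real, and a $Z_2$ under which only $\eta$ and $S$ are odd. As in the type-II two-doublet model, a global $U(1)_D$ assigns $+1$ to $d^c,\;d_3^c$ and $-1$ to $H_d,\;\Phi_d$. It is broken only softly, by the real term $-m_{ud}^2H_uH_d+h.c.$\footnote{The leptons are taken to be $SU(2)_F$ singlets, with ordinary couplings to $H_d,\;H_u$ and Type-I see-saw neutrino masses. We make no claim about lepton flavor.}

The gauge anomalies cancel. The $SU(2)_F^2U(1)_Y$ anomaly is proportional to $6\cdot\frac16-3\cdot\frac23+3\cdot\frac13=0$, and $Q,\;\bar Q$ are vector-like. There are $24$ fermion doublets of $SU(2)_F$, so the global anomaly~\cite{Witten} is absent too.

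The singlets obtain VEVs far above the weak scale. The invariant potential
\begin{eqnarray}
&&V_0=\lambda_\eta(\eta^\dagger\eta-v_\eta^2)^2+\lambda_\chi(\chi^2-v_\chi^2)^2+\lambda_S(|S|^2-v_S^2)^2\nonumber\\
&&\qquad\;+\,\lambda_S'(S^2+S^{*2}-2v_S^2\cos2\alpha)^2,
\end{eqnarray}
with positive couplings, has a global minimum at $\langle\eta\rangle=(v_\eta,0)^T$, $\langle\chi\rangle=v_\chi$, $\langle S\rangle=v_Se^{i\alpha}$. It breaks $SU(2)_F$ completely and breaks CP as in Ref.~\cite{BBP}. For $\sin2\alpha\neq0$ the minimum is nondegenerate apart from the gauge directions, so it persists when the other allowed terms are added with small coefficients. We give $\Phi_f$ large positive squared masses $M_{\Phi_f}^2$. They acquire induced VEVs through
\begin{eqnarray}
&&(\lambda_fS+\lambda_f'S^*)\sum_{a=1,2}\Phi_{f,a}^\dagger H_f\,\eta_a+h.c.,\qquad\langle\Phi_{f,1}\rangle\simeq-\frac{(\lambda_fe^{i\alpha}+\lambda'_fe^{-i\alpha})v_Sv_\eta}{M_{\Phi_f}^2}\,v_f,\label{ind}
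\end{eqnarray}
where $v_f=\langle H_f^0\rangle$ and $a$ is the $SU(2)_F$ index. The phases $\varphi_f$ of $\langle\Phi_{f,1}\rangle$ can take any values as the real couplings $\lambda_f,\;\lambda_f'$ vary. As usual, one combination of the weak doublets is tuned to be light and breaks the electroweak symmetry.

Two properties of this vacuum hold for the most general renormalizable potential, including its soft term. The first is $\langle\Phi_{f,2}\rangle=0$. For a term of the potential, let $N$ be the number of factors $\eta,\;\Phi_u,\;\Phi_d$ minus the number of their conjugates. The soft term has $N=0$. In any other term, hypercharge and $U(1)_D$ require as many factors $H_f,\;\Phi_f$ as conjugates, for each $f$ separately. Invariance under $SU(2)_F$ makes $N$ even. A term with $|N|=4$ could then contain only $\eta$, and it vanishes because $\epsilon^{ab}\eta_a\eta_b=0$. A term with $|N|=2$ needs a factor $\chi$ by $Z_4$. The only nonvanishing candidate of dimension at most four is $\chi\,\epsilon^{ab}\eta_aH_f^\dagger\Phi_{f,b}$, which $Z_2$ forbids.

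Every term therefore has $N=0$, and the potential has an accidental $U(2)$ symmetry. The singlet VEVs leave unbroken the $U(1)$ subgroup that rotates only the second components of the $SU(2)_F$ doublets. The heavy fields $\Phi_{f,2}$ are charged under it, so they have no tadpoles and no VEVs.

The second property is that $v_u$ and $v_d$ are real. Only the soft term changes under $U(1)_D$, so stationarity along this direction requires ${\rm Im}(v_uv_d)=0$. A hypercharge rotation then makes both VEVs real.

With the notation $(XY)=X_1Y_2-X_2Y_1$ for $SU(2)_F$ doublets, the most general renormalizable quark mass and Yukawa terms are
\begin{eqnarray}
&&-{\cal L}_Y=\sum_{f=u,d}\Big[Y_f^Cq_3f^c_3H_f+Y_f^B(\Phi_fq)f_3^c+Y_f^{B'}q_3(\Phi_ff^c)+Y_f^A(Qf^c)H_f\Big]\nonumber\\
&&\qquad\qquad+\,M_Q(\bar QQ)+Y_\chi\chi(\bar Qq)+h.c.\label{yuk}
\end{eqnarray}
The terms $(qf^c)H_f$ and $(\Phi_fQ)f_3^c$ are forbidden by $Z_4$, and $(\bar Q\eta)q_3$ is forbidden by $Z_2$. The field $\bar Q$ pairs with $Q\cos\omega+q\sin\omega$, where $\tan\omega=Y_\chi v_\chi/M_Q$, and the combination $q\cos\omega-Q\sin\omega$ stays light. This rotation commutes with $SU(2)_F$. The light quarks thus have the mass matrices of Eq.~(\ref{tex}),\footnote{In the Weyl notation these are the complex conjugates of the matrices used in Eq.~(\ref{V}). This only exchanges the two CP-conjugate vacua $\pm\alpha$.} with
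\begin{eqnarray}
&&A_f=-Y_f^Av_f\sin\omega,\qquad B_f=Y_f^B|\langle\Phi_{f,1}\rangle|\cos\omega,\nonumber\\
&&B'_f=Y_f^{B'}|\langle\Phi_{f,1}\rangle|,\qquad C_f=Y_f^Cv_f.
\end{eqnarray}
The tree-level corrections are of order $v_f^2/M_Q^2$. All eight entries and the phase can be varied independently, so the point in Eq.~(\ref{point}) is realized.

In the FDM the $(1,2)$ entries come from the same doublet as the $(3,3)$ entry, and their smallness is put in by hand. Here only the third generation is massive when the flavor symmetry is unbroken. For small $\varepsilon_f=|\langle\Phi_{f,1}\rangle/v_f|$ and $\omega\ll\varepsilon_f^2$, the masses scale as
\begin{eqnarray}
&&m_3:m_2:m_1\sim1:\varepsilon_f^2:\omega^2/\varepsilon_f^2.
\end{eqnarray}
Two ratios are still left to the Yukawa couplings, $B_d'/B_d\approx9$ and $A_dC_u/(A_uC_d)\approx30$.

The full $5\times5$ quark mass matrices are block triangular in the rotated basis, with determinants $(M_Q^2+Y_\chi^2v_\chi^2)A_f^2C_f$ up to a common sign. For $C_uC_d>0$ the strong CP phase $\bar\theta$ therefore vanishes at the tree level, as in other models with spontaneous CP violation and real determinants~\cite{NB,Antusch:2013}. We have not computed the loop corrections to $\bar\theta$, and we do not claim a complete solution of the strong CP problem. Loop threshold corrections to Eq.~(\ref{tex}) are likewise not included in the error of Eq.~(\ref{pred}).

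The mass matrices depend only on ratios of the heavy scales. All new particles can thus be made heavy enough to satisfy the bounds on flavor changing neutral currents, without affecting the sum rule. The most effective test of the model is then a precise measurement of $|V_{ub}|$, $\gamma$ and $m_d/m_s$, the first and last of which dominate the error in Eq.~(\ref{pred}). For the other inputs fixed, $|V_{ub}|=0.0040$ would imply $\delta\approx53^\circ$. Confirming such a value together with $\gamma\approx65^\circ$ would exclude the solution found here.

In summary, we have given the exact condition under which Hermitian see-saw mass matrices exist, and shown that the quark data violate it at $M_Z$ and at all higher scales reached by SM running. A see-saw with the third generation does describe the data when the first two generations form a doublet of a gauged $SU(2)_F$ and CP is broken spontaneously. The resulting matrices reproduce the ten quark observables with nine parameters, and they follow at the tree level from the symmetries of an anomaly-free renormalizable model. They relate the CKM phase to the mass hierarchy and the mixing angles through Eqs.~(\ref{down})--(\ref{sum}), with the result $\delta=(61\pm3)^\circ$.

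\end{document}
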